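\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\UC}{\operatorname{UC}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\title{Counting union-closed families to second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

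\begin{abstract}
A family of sets is union-closed if it contains the union of any two of
its members. We prove that the binary logarithm of the number of
union-closed families on an $n$-element set is
\[
 \binom{n}{\lfloor n/2\rfloor}\left(1+\frac2n+o(n^{-1})\right).
\]
The same formula holds for closure operations and for Horn functions.
The leading term was found by Alekseev in 1989. Our upper bound rests
on an extremal inequality for pairs of families that are nearly
union-closed. An entropy argument turns this inequality into a count
without changing its second-order term.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and $M_n=\binom n{\lfloor n/2\rfloor}$, and
let $\log$ denote the binary logarithm. Every collection of
$\lfloor n/2\rfloor$-element sets is an antichain, so $2^{[n]}$ has at
least $2^{M_n}$ antichains. Kleitman showed that this exponent is
asymptotically correct.

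\begin{theorem}[Kleitman~\cite{Kleitman1969}]\label{thm:kleitman}
The number of antichains in $2^{[n]}$ is $2^{(1+o(1))M_n}$.
\end{theorem}

Korshunov~\cite{Korshunov1981} later found an asymptotic formula for
this number, which shows that the term $o(1)$ is exponentially small.
Much less is known about the following related problem. Call
$\cF\subseteq2^{[n]}$ \emph{union-closed} if $A\cup B\in\cF$ for all
$A,B\in\cF$, and put
\[
 \UC(n)=|\{\cF\subseteq2^{[n]}:\cF\text{ is union-closed}\}|.
\]
By complementation, $\UC(n)$ also counts the families closed under
intersection. It is therefore the number of Horn functions of $n$
variables, and it is twice the number of closure operations, or Moore
families, on $[n]$.

Burosch, Demetrovics, Katona, Kleitman and Sapozhenko studied closure
operations as models of databases and gave the following estimate.

\begin{theorem}[Burosch et al.~\cite{BDKKS1991}]\label{thm:burosch}
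As $n\to\infty$,
\[
 M_n\le\log\UC(n)\le(2\sqrt2+o(1))M_n.
\]
\end{theorem}

The correct leading constant is due to Alekseev; see
also~\cite{BDKKS1993}.

\begin{theorem}[Alekseev~\cite{Alekseev1989}]\label{thm:alekseev}
As $n\to\infty$,
\[
 \log\UC(n)=(1+o(1))M_n.
\]
\end{theorem}

Pippenger~\cite{Pippenger1999} gave an entropy proof of
Theorem~\ref{thm:alekseev}. Another proof goes through union-free
families, in which no member is the union of two others.
Kleitman~\cite{Kleitman1976} bounded their size by $(1+o(1))M_n$, and
Balogh and Wagner~\cite{BaloghWagner2017} used containers to show that
there are $2^{(1+o(1))M_n}$ of them. This suffices, because the minimal
generating subfamily of a union-closed family is union-free.

None of these upper bounds is accurate to order $M_n/n$. In contrast
to Theorem~\ref{thm:kleitman}, a term of this order is really present.
To see why, suppose that each member of $\cG\subseteq2^{[n]}$ strictly
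contains at most one other member. Then no member is the union of a
nonempty collection of other members. Distinct subfamilies of $\cG$
thus generate distinct union-closed families, and
\begin{equation}\label{eq:lower}
 \log\UC(n)\ge|\cG|.
\end{equation}
Katona and Tarj\'an~\cite{KatonaTarjan1983} gave such a family of size
$M_n(1+1/n+O(n^{-2}))$. Zhan, Lu and Zhao recently obtained the best
possible coefficient. We state the case $r=2$ of their theorem on
$r$-fork-free families, after taking complements.

\begin{theorem}[Zhan, Lu and Zhao~\cite{ZLZ2026}]\label{thm:fork}
The largest family $\cG\subseteq2^{[n]}$ in which each member strictly
contains at most one other member has size $M_n(1+2/n+o(n^{-1}))$.
\end{theorem}

A general union-closed family may have generators on many levels, and
there are many choices for $\cG$. We show that neither freedom
improves~\eqref{eq:lower} at the second order.

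\begin{theorem}\label{thm:main}
As $n\to\infty$,
\[
 \log\UC(n)=M_n\left(1+\frac2n+o(n^{-1})\right).
\]
\end{theorem}

The new part of Theorem~\ref{thm:main} is the upper bound, whose proof
uses none of the theorems above. In Section~\ref{sec:pairs} we consider
pairs $\cT\subseteq\cS$ of families and bound $|\cS\setminus\cT|$ in
terms of their failure to be union-closed. In Section~\ref{sec:columns}
we find the sharp constant in this bound. In Section~\ref{sec:entropy}
we apply it to conditional probabilities in a random union-closed
family and deduce Theorem~\ref{thm:main}.

\section{Pairs of families}\label{sec:pairs}

We assume throughout that $n$ is sufficiently large. We abbreviate
$A\cup\{x\}$ to $A+x$ when $x\notin A$, and $A\setminus\{x\}$ to $A-x$
when $x\in A$. We also write $z_+=\max\{z,0\}$. Put $k=\lceil n/2\rceil$.
The \emph{depth} of $A\subseteq[n]$ is the integer $k-|A|$, which may be
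negative. There are $N_j=\binom n{k-j}$ sets of depth $j$, and
$N_0=M_n$. An \emph{edge} is an ordered pair $(A,A+x)$, and its depth
is that of $A$.

Fix families $\cT\subseteq\cS\subseteq2^{[n]}$. One may think of $\cS$
as the possible members of an unknown union-closed family and of $\cT$
as its certain members. For $Q\subseteq[n]$, let $\nu(Q)$ be the largest
size of a collection of proper subsets of $Q$, all in $\cS$, any two of
which have union $Q$. Put
\[
 V=\sum_{Q\notin\cT}(\nu(Q)-1)_+.
\]
Thus $V=0$ exactly when the union of any two incomparable members of
$\cS$ lies in $\cT$.

An edge $(A,Q)$ is \emph{leaving} if $A\in\cS$ and $Q\notin\cT$. It is
\emph{entering} if $A\notin\cS$ and $Q\in\cT$. Let $L$ and $W$ be the
numbers of leaving and entering edges. Denote by $S_j,T_j,V_j,L_j,W_j$
the contributions of depth $j$ to $|\cS|,|\cT|,V,L,W$, respectively.
Finally, define $\Gamma=\sum_j\Gamma_j$, where
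\[
 \Gamma_j=
 \begin{cases}
  W_j+2(j-1)S_j,&j\ge1,\\
  W_j+(2|j|+1)(N_{j-1}-T_{j-1}),&j\le0.
 \end{cases}
\]
A set $Q\notin\cT$ is the upper end of at most $\nu(Q)$ leaving edges.
Hence $L_j\le N_{j-1}-T_{j-1}+V_{j-1}$, and in particular
\begin{equation}\label{eq:one-level}
 L_j\le M_n+V_{j-1}\quad\text{for all }j,\qquad
 L_j\le\frac{\Gamma_j}{2|j|+1}+V_{j-1}\quad\text{for }j\le0.
\end{equation}
All estimates in this section are uniform in $\cS$ and $\cT$.

\begin{lemma}\label{lem:edges}
Put $a_j=k-j+1$ for $j\ge1$ and $a_j=n-k+j$ for $j\le0$. Then
\begin{equation}\label{eq:edges}
 |\cS\setminus\cT|\le
 M_n+\sum_{|j|\le n/4}\frac{L_j-\Gamma_j}{a_j}+o(M_n/n).
\end{equation}
Consequently,
\begin{equation}\label{eq:rough}
 |\cS\setminus\cT|\le M_n+\frac{5L-\Gamma+o(M_n)}n.
\end{equation}
\end{lemma}

\begin{proof}
Among the edges of depth $j$, count those with lower end in $\cS$ and
those with upper end in $\cT$. Subtracting gives
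\begin{equation}\label{eq:double}
 (n-k+j)S_j-(k-j+1)T_{j-1}=L_j-W_j.
\end{equation}
The difference $(n-k+j)-(k-j+1)$ is $2j-2$ or $2j-1$. For $j\ge1$ we
therefore have $a_j(S_j-T_{j-1})\le L_j-\Gamma_j$. For $j\le0$, use
$(n-k+j)N_j=(k-j+1)N_{j-1}$ to rewrite~\eqref{eq:double} as
\[
 (k-j+1)(N_{j-1}-T_{j-1})-(n-k+j)(N_j-S_j)=L_j-W_j.
\]
It follows that
\[
 S_j-T_{j-1}\le N_j-N_{j-1}+\frac{L_j-\Gamma_j}{a_j}\qquad(-n/4\le j\le0).
\]
Now sum over $|j|\le n/4$. The terms $N_j-N_{j-1}$ add up to at most
$M_n$. The sets of depth outside this range form an exponentially small
fraction of $2^{[n]}$, which proves~\eqref{eq:edges}. For the same
reason $\sum_{|j|>n/4}\Gamma_j=o(M_n)$. Since $n/5\le a_j\le n$ for
$|j|\le n/4$, we obtain~\eqref{eq:rough}.
\end{proof}

Call a set $Q$ \emph{clean} if $Q\notin\cS$ and $\nu(Q)\le1$. For
$A\in\cS$, let $m(A)$ be the number of $x\notin A$ for which $A+x$ is
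clean. The next lemma shows that few leaving edges lie far from the
middle.

\begin{lemma}\label{lem:tail}
For every $j$,
\begin{equation}\label{eq:square}
 \sum_{A\in\cS,\ |A|=k-j}m(A)^2\le5(M_n+W+V).
\end{equation}
Moreover, there is an absolute constant $C$ such that, for every
integer $J\ge4$,
\begin{equation}\label{eq:tail}
 \sum_{|j|>J}L_j\le CJ^{-1/3}(M_n+\Gamma)+CV.
\end{equation}
\end{lemma}

\begin{proof}
For $s\in\{2,3\}$, an \emph{$s$-gap} is a pair $(A,Q)$ such that
$A\in\cS$, $A\subseteq Q$, $|Q\setminus A|=s$, and every set strictly
between $A$ and $Q$ is clean. Let $(A,Q)$ and $(A',Q)$ be distinct
$s$-gaps. Then $\nu(A\cup A')\ge2$, so $A\cup A'$ is not clean and must
equal $Q$. Thus a set $Q$ is the upper end of at most $\nu(Q)$
$s$-gaps, and their differences $Q\setminus A$ are pairwise disjoint.
If $Q\in\cT$, then $(Q-x,Q)$ is entering for every $x\in Q\setminus A$.
In that case the number of $s$-gaps ending at $Q$ is also at most the
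number of entering edges ending at $Q$.

Consider the gaps with lower end of depth $j$. By the preceding
paragraph, the number of $s$-gaps is at most
\begin{equation}\label{eq:gaps}
 M_n+W_{j-s+1}+V_{j-s}.
\end{equation}
A set $A\in\cS$ is the lower end of exactly $\binom{m(A)}2$ $2$-gaps.
Since $m^2\le4\binom m2+1$, this proves~\eqref{eq:square}.

If $Q$ is not clean, then $\nu(Q)\le\one_{Q\in\cS}+2(\nu(Q)-1)_+$.
This has two consequences. First,
\begin{equation}\label{eq:L-m}
 L_j\le\sum_{A\in\cS,\ |A|=k-j}m(A)+S_{j-1}+2V_{j-1}.
\end{equation}
Second, let $u(A)$ be the number of $2$-gaps $(A,Q)$ with $Q$ not
clean. Then
\begin{equation}\label{eq:unclean}
 \sum_{A\in\cS,\ |A|=k-j}u(A)\le W_{j-1}+S_{j-2}+2V_{j-2}.
\end{equation}

Now let $j\ge5$ and $t=\lceil j^{2/3}\rceil\ge3$. Fix $A\in\cS$ of depth
$j$, and let $w(A)$ be the number of $3$-gaps with lower end $A$. From
the elements counted by $m(A)$, form $\lfloor m(A)/t\rfloor$ disjoint
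groups of size $t$. A triple within a group either gives a $3$-gap or
contains a pair counted by $u(A)$. Hence
\[
 \left\lfloor\frac{m(A)}t\right\rfloor\binom t3\le w(A)+(t-2)u(A),
 \qquad\text{so}\qquad
 m(A)\le t+\frac{6u(A)}{t-1}+\frac{6w(A)}{(t-1)(t-2)}.
\]
Insert this in~\eqref{eq:L-m} and apply~\eqref{eq:gaps}
and~\eqref{eq:unclean}. Using $W_i\le\Gamma_i$ and
$S_i\le\Gamma_i/(2i-2)$ for $i\ge2$, we find that
\[
 L_j=O\bigl(j^{-1/3}(\Gamma_j+\Gamma_{j-1}+\Gamma_{j-2})
       +j^{-4/3}M_n+V_{j-1}+V_{j-2}+V_{j-3}\bigr).
\]
Summing over $j>J$ gives the bound in~\eqref{eq:tail} for these terms.
The terms with $j<-J$ are covered by~\eqref{eq:one-level}.
\end{proof}

\begin{proposition}\label{prop:crude}
There is an absolute constant $C_1$ such that
\[
 |\cS\setminus\cT|\le M_n+\frac{C_1(M_n+V)-L-\Gamma/2}n.
\]
\end{proposition}

\begin{proof}
Fix $J\ge4$ with $CJ^{-1/3}\le1/12$. By~\eqref{eq:one-level}
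and~\eqref{eq:tail}, we have $6L\le O(M_n+V)+\Gamma/2$. Substitute this
in~\eqref{eq:rough}, writing $5L=6L-L$.
\end{proof}

\section{Columns}\label{sec:columns}

It remains to estimate the terms of~\eqref{eq:edges} with bounded
positive depth. Each of them can contribute about $2M_n/n$ at most,
by~\eqref{eq:one-level}. We show that together they contribute no more
than this.

\begin{lemma}\label{lem:columns}
Consider a sequence of pairs $\cT\subseteq\cS\subseteq2^{[n]}$, with
$n\to\infty$, for which $L+\Gamma=O(M_n)$ and $V=o(M_n)$. For every
fixed $J\ge1$,
\[
 \sum_{j=1}^J(L_j-\Gamma_j)\le(1+o(1))M_n.
\]
\end{lemma}

\begin{proof}
Fix an integer $R\ge1$ and put $b=J+R+1$. Choose a sequence of distinct
elements $y_1,\ldots,y_b\in[n]$ uniformly at random, and let $X$ be the
set of remaining elements. For $0\le i\le R+1$, put
$\cP_i=\binom X{k-b+i}$, so that $|\cP_i|=(1+o(1))2^{-b}M_n$. We call
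the members of these families \emph{columns}. A column $P\in\cP_i$
represents the chain of sets
\[
 P^j=P\cup\{y_1,\ldots,y_{b-i-j}\}\qquad(0\le j\le J).
\]
Here $P^j$ has depth $j$, and the chains of different columns are
disjoint. The \emph{edges inside} $P$ are $(P^j,P^{j-1})$ for
$1\le j\le J$. If $P$ and $Q=P+x$ are columns, then $Q^{j-1}=P^j+x$,
and the \emph{edges from $P$ to $Q$} are $(P^j,Q^{j-1})$ for
$1\le j\le J$.

Let $L'$ count the leaving edges from $\cP_i$ to $\cP_{i+1}$ over
$0\le i<R$. Let $W'$ count the entering edges from $\cP_i$ to
$\cP_{i+1}$ over $1\le i\le R$. Put
\[
 K'=\sum_{i=0}^{R-1}\sum_{P\in\cP_i}\sum_{j=1}^J2(j-1)\one_{P^j\in\cS},
 \qquad N'=\sum_{i=1}^{R+1}|\cP_i|.
\]
For fixed $i$ and $j$, the edges of depth $j$ from $\cP_i$ to
$\cP_{i+1}$ form a fraction $(1+o(1))2^{-b}$ of all edges of that
depth. By symmetry, each edge of that depth is equally likely to be
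among them. The same holds for the sets $P^j$ with $P\in\cP_i$. Thus
\begin{equation}\label{eq:average}
 \E(L'-W'-K')=R\,2^{-b}\sum_{j=1}^J(L_j-\Gamma_j)+o(M_n).
\end{equation}
Call a nonnegative random variable \emph{negligible} if its mean is
$o(M_n)$. We shall prove that, up to a negligible error,
\begin{equation}\label{eq:goal}
 L'\le W'+K'+N'.
\end{equation}
Since $N'=(R+1+o(1))2^{-b}M_n$ and $R$ is arbitrary,
\eqref{eq:average} and~\eqref{eq:goal} imply the lemma.

\smallskip
\noindent\textbf{Step 1. Good columns.}
A column $P$ is \emph{bad} if some edge inside it is leaving or
entering, or if some $P^j\notin\cT$ has $\nu(P^j)\ge2$. Otherwise it is
\emph{good}. Let $Z$ be the number of bad columns. A given edge lies
inside a column with probability $O(1/n)$, so
$\E Z\le V+O((L+W)/n)$. Hence $Z$ is negligible.

For a good column $P$ and $1\le j\le J$, we have $P^j\in\cS$ if and
only if $P^{j-1}\in\cT$. As $\cT\subseteq\cS$, there is an integer
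$d(P)\in\{0,\ldots,J\}$ such that
\begin{equation}\label{eq:d}
 P^j\in\cS\iff P^{j-1}\in\cT\iff j\le d(P)\qquad(1\le j\le J).
\end{equation}
If $P$ and $Q=P+x$ are good, there are therefore exactly
$(d(P)-d(Q))_+$ leaving edges and $(d(Q)-d(P))_+$ entering edges from
$P$ to $Q$. When $d(P)>d(Q)$, call $P$ a \emph{parent} of $Q$ and $Q$ a
\emph{child} of $P$. In that case $Q^{d(Q)}\notin\cT$ and
$Q^{d(Q)}-x=P^{d(Q)+1}\in\cS$. Since $\nu(Q^{d(Q)})\le1$, a column has
at most one parent.

For a good column $Q\notin\cP_0$, define its \emph{gain} $g(Q)$ as
follows. If $Q$ has a parent $P$, put $g(Q)=d(P)-d(Q)$. If it has none,
put $g(Q)=1$ when $Q^{d(Q)}-z\in\cS$ for some $z\in Q$, and $g(Q)=0$
otherwise.

\smallskip
\noindent\textbf{Step 2. Leaving edges.}
Let $G$ be the sum of the gains of the good columns in
$\cP_1\cup\dots\cup\cP_R$. We claim that $L'\le G$ up to a negligible
error.

At most $JZ+V$ of the edges counted by $L'$ end in a bad column.
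Discard them. Also discard each leaving edge $(P^j,Q^{j-1})$ with $P$
bad, $Q$ good and $j\ge d(Q)+2$. Its upper end is clean,
by~\eqref{eq:d}. By~\eqref{eq:square} and the Cauchy--Schwarz
inequality, the number of these edges is at most
\[
 \sum_{j=1}^J\ \sum_{P\text{ bad},\ P^j\in\cS}m(P^j)
 \le J\sqrt{5Z(M_n+W+V)},
\]
which is negligible.

A good column $Q$ receives at most one leaving edge of each depth $j$,
and none with $j\le d(Q)$. If $Q$ has a parent, the parent supplies the
edge of depth $d(Q)+1$. The remaining edges into $Q$ are then exactly
the $g(Q)$ leaving edges from its parent. If $Q$ has no parent, only an
edge of depth $d(Q)+1$ can remain, and its presence implies $g(Q)=1$.
This proves the claim.

\smallskip
\noindent\textbf{Step 3. Siblings.}
Let $P\in\cP_0\cup\dots\cup\cP_{R-1}$ be good. Among its children with
gain at least $2$, let $\cE(P)$ consist of those with even gain and
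$\cO(P)$ of those with odd gain. A \emph{sibling pair} is a pair
$\{P+x,P+y\}$ contained in $\cE(P)$ or in $\cO(P)$. Its \emph{top} is
the column $Q=P+x+y$. We choose the notation so that
\[
 d(P+x)\le d(P+y)\le d(P)-2.
\]
Two different sibling pairs with top $Q$ have disjoint sets $\{x,y\}$.
Indeed, a common element $z$ would give $Q-z$ two parents.

Suppose first that some edge from $P+x$ to $Q$ is entering. This edge
determines $P+x$ and $Q$, and hence the parent $P$ and the pair. So
there are at most $W'$ such sibling pairs. For the other pairs we
distinguish two cases.

\smallskip
\emph{Case 1: $Q$ is bad.}
Put $D=d(P)$. Since $(P+x)^{D-1}\notin\cS$ and no edge from $P+x$ to
$Q$ is entering, $Q^{D-2}\notin\cT$. Also $Q^{D-2}-x-y=P^D\in\cS$. By
the disjointness just noted, at most $\nu(Q^{D-2})$ pairs correspond to
given $Q$ and $D$. This case therefore accounts for at most $JZ+V$
pairs, which is negligible.

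\smallskip
\emph{Case 2: $Q$ is good.}
Put $d=d(Q)$. The absence of entering edges gives $d\le d(P+x)$.
Equality holds, as otherwise $P+x$ and $P+y$ would both be parents of
$Q$. Consequently
\[
 Q^d\notin\cT,\qquad \nu(Q^d)\le1,\qquad Q^d-x-y=P^{d+2}\in\cS.
\]
By disjointness, $Q$ is the top of only one pair in this case. Moreover,
$Q^d-z\in\cS$ is possible only for $z\in\{x,y\}$. If $d(P+y)=d$, then
\eqref{eq:d} excludes both values of $z$, so $Q$ has no parent and
$g(Q)=0$. If $d(P+y)>d$, then $P+y$ is the parent of $Q$ and
$g(Q)=d(P+y)-d(P+x)$. This number is even by the definition of a sibling
pair, and so $d(P+y)\ge2$.

\smallskip
Call the tops arising in Case 2 \emph{special}, and let $\sigma$ be
their number. Up to a negligible error, we have shown that
\begin{equation}\label{eq:siblings}
 \sum_P\left(\binom{|\cE(P)|}2+\binom{|\cO(P)|}2\right)\le W'+\sigma.
\end{equation}
Here and below, $P$ runs over the good columns in
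$\cP_0\cup\dots\cup\cP_{R-1}$. Call a column \emph{deep} if it belongs
to some $\cE(P)\cup\cO(P)$ and its value of $d$ is at least $2$. Every
special column has even gain, and its parent, if it has one, is deep.

\smallskip
\noindent\textbf{Step 4. Adding the gains.}
For $Q\in\cE(P)\cup\cO(P)$, put
\[
 \hat g(Q)=2\lfloor g(Q)/2\rfloor+\one_{Q\text{ is deep}}.
\]
With $D=d(P)$, we claim that
\begin{equation}\label{eq:parent}
 \sum_{Q\in\cE(P)\cup\cO(P)}\hat g(Q)\le
 \binom{|\cE(P)|}2+\binom{|\cO(P)|}2+D(D-1)+\one_{\cE(P)\ne\emptyset}.
\end{equation}
We may assume $D\ge2$. For nonnegative integers $a$ and $m$,
\begin{equation}\label{eq:integers}
 am\le\binom m2+\binom{a+1}2,
\end{equation}
because the difference of the two sides is $(a-m)(a-m+1)/2$. Note also
that a deep child has gain at most $D-2$. If $D$ is odd, then
$\hat g\le D-1$ on both $\cE(P)$ and $\cO(P)$, and
\eqref{eq:parent} follows from~\eqref{eq:integers} with $a=D-1$. If $D$
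is even, then $\hat g\le D$ on $\cE(P)$ and $\hat g\le D-2$ on
$\cO(P)$. Apply~\eqref{eq:integers} with these two values of $a$, and
use
\[
 \binom{D+1}2+\binom{D-1}2=D(D-1)+1.
\]
When $\cE(P)$ is empty, the term $\binom{D+1}2\ge1$ is not needed. This
proves~\eqref{eq:parent}.

Mark one column in each nonempty $\cE(P)$. Let $\mu$ be the number of
marked columns, $\beta$ the number of deep columns, and $\omega$ the
number of good columns in $\cP_1\cup\dots\cup\cP_R$ with odd gain.
Marked columns and special columns have even gain. A column that is both
marked and special has a deep parent, and each parent has at most one
marked child. Therefore
\begin{equation}\label{eq:overlap}
 \omega+\mu+\sigma\le N'+\beta.
\end{equation}
By~\eqref{eq:d}, we have $\sum_Pd(P)(d(P)-1)\le K'$. Summing
\eqref{eq:parent} and using~\eqref{eq:siblings} and~\eqref{eq:overlap},
we obtain, up to a negligible error,
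\[
 G=\omega-\beta+\sum_P\sum_{Q\in\cE(P)\cup\cO(P)}\hat g(Q)
 \le\omega-\beta+W'+\sigma+K'+\mu\le W'+K'+N'.
\]
Together with Step 2, this gives~\eqref{eq:goal}.
\end{proof}

We can now state the extremal inequality. Its negative term will be
needed in the entropy argument.

\begin{proposition}\label{prop:sharp}
For every $\varepsilon>0$ there is a $\delta>0$ such that, for all
$n\ge1/\delta$ and all $\cT\subseteq\cS\subseteq2^{[n]}$,
\[
 |\cS\setminus\cT|\le
 M_n+\frac{(2+\varepsilon)M_n+V/\delta-\delta L}n.
\]
\end{proposition}

\begin{proof}
Otherwise, for each integer $i\ge2$ there are an $n\ge i$ and a pair
with
\begin{equation}\label{eq:contrary}
 n(|\cS\setminus\cT|-M_n)>(2+\varepsilon)M_n+iV-L/i.
\end{equation}
For large $i$, Proposition~\ref{prop:crude} gives
$(i-C_1)V+L/2+\Gamma/2\le C_1M_n$. Along this sequence we thus have
$L+\Gamma=O(M_n)$ and $V=o(M_n)$.

Fix $J\ge4$ and consider the sum in~\eqref{eq:edges}. By
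\eqref{eq:one-level}, the terms with $j\le0$ contribute at most $5V/n$.
By~\eqref{eq:tail}, those with $j>J$ contribute at most
$(C_2J^{-1/3}+o(1))M_n/n$, where $C_2$ does not depend on $J$. For
$1\le j\le J$, we have $1/a_j=(2+o(1))/n$ and $L_j+\Gamma_j=O(M_n)$.
Lemma~\ref{lem:columns} now yields
\[
 n(|\cS\setminus\cT|-M_n)\le(2+C_2J^{-1/3}+o(1))M_n.
\]
Since $L/i=o(M_n)$, this contradicts~\eqref{eq:contrary} when $J$ is
large.
\end{proof}

\section{Entropy}\label{sec:entropy}

Fix $\varepsilon>0$, and take $\delta$ from
Proposition~\ref{prop:sharp}. Put
\[
 M^*=M_n\left(1+\frac{2+2\varepsilon}n\right),\qquad \kappa=4\log n.
\]
We write $H$ for entropy, $I$ for mutual information, and $h$ for the
binary entropy function, all measured in bits.

We first pass from families to probabilities. Given numbers
$q_A\in[0,1]$ for $A\subseteq[n]$ and $r_{A,Q}\in[0,1]$ for
$A\subsetneq Q\subseteq[n]$, define
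\begin{align*}
 \Lambda&=\sum_{(A,Q)\text{ an edge}}q_A(1-q_Q),\\
 \Theta&=\sum_Q(1-q_Q)\Biggl(
   \sum_{A\subsetneq Q}\bigl(\sqrt{q_A}-\sqrt{r_{A,Q}}\bigr)^2
  +\sum_{\substack{\{A,B\}:\ A,B\subsetneq Q\\A\cup B=Q}}r_{A,Q}r_{B,Q}
  \Biggr).
\end{align*}

\begin{lemma}\label{lem:rounding}
For all sufficiently large $n$ and all such numbers,
\begin{align}
 n\Bigl(\sum_Ah(q_A)-M^*\Bigr)&\le5\kappa^2\Lambda,\label{eq:first}\\
 n\Bigl(\sum_Ah(q_A)-M^*\Bigr)&\le16\kappa^3\Theta/\delta-\delta\Lambda.
                                                        \label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Put $p_A=\min\{h(q_A),\kappa q_A,\kappa(1-q_A)\}$. The bound
$h(q)\le q\log(e/q)$ gives $h(q)\le\kappa q$ for $q\ge n^{-3}$ and
$h(q)\le n^{-2}$ for $q<n^{-3}$. Hence $p_A\ge h(q_A)-n^{-2}$. We also
have $p_A\ge\min\{q_A,1-q_A\}$.

Construct a random pair $\cT\subseteq\cS$ by treating the sets $A$
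independently. With probability $p_A$, put $A$ in $\cS\setminus\cT$.
Otherwise put it in both families if $q_A>1/2$, and in neither if
$q_A\le1/2$. Then
\[
 q_A\le\PP(A\in\cS)\le\kappa q_A,\qquad
 1-q_A\le\PP(A\notin\cT)\le\kappa(1-q_A).
\]
Since $2^n=O(\sqrt n\,M_n)$, it follows that
\[
 \E|\cS\setminus\cT|\ge\sum_Ah(q_A)-o(M_n/n),\qquad
 \Lambda\le\E L\le\kappa^2\Lambda.
\]
Taking expectations in~\eqref{eq:rough} proves~\eqref{eq:first}.

Fix $Q$, and call $A\subsetneq Q$ \emph{exceptional} if
$q_A>4r_{A,Q}$. Such a set satisfies
$q_A\le4(\sqrt{q_A}-\sqrt{r_{A,Q}})^2$. Now $(\nu(Q)-1)_+$ is at most
the number of exceptional sets in $\cS$, plus the number of pairs of
nonexceptional proper subsets of $Q$ in $\cS$ with union $Q$. These
counts are independent of the event $Q\notin\cT$. Thus
$\E V\le16\kappa^3\Theta$, and Proposition~\ref{prop:sharp}
gives~\eqref{eq:second}.
\end{proof}

Next we select a large class of union-closed families in which the sum
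of the individual entropies is close to the joint entropy. We do so by
fixing the components of a family in a few eigenspaces of the cube. A
related use of large eigenvalues appears in the mean-field estimates of
Basak and Mukherjee~\cite{BasakMukherjee2017}.

\begin{lemma}\label{lem:spectral}
There is a random union-closed family $\cF\subseteq2^{[n]}$ such that
\[
 H(\cF)\ge\log\UC(n)-O(M_n/n^2),\qquad
 \sum_Ah(\PP(A\in\cF))\le M_n(1+n^{-1/5}).
\]
\end{lemma}

\begin{proof}
Let $\mathsf A$ be the adjacency operator of the $n$-dimensional cube.
The functions $\chi_B(A)=(-1)^{|A\cap B|}$ form an orthogonal
eigenbasis, and $\chi_B$ has eigenvalue $n-2|B|$. Call $B$
\emph{extreme} if this eigenvalue exceeds $3\sqrt{n\ln n}$ in absolute
value. By Hoeffding's inequality, at most $2^{n+1}n^{-9/2}$ sets are
extreme.

For a union-closed family $\cF$, let $f_\ell$ be the indicator function
of its members of size $\ell$. Classify the families by the integers
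$\sum_Af_\ell(A)\chi_B(A)$, where $0\le\ell\le n$ and $B$ is extreme.
Each integer has at most $2^{n+2}$ possible values, so the logarithm of
the number of classes is $O(2^nn^{-5/2})=O(M_n/n^2)$. Choose $\cF$
uniformly from a largest class. This gives the first assertion.

Put $q_A=\PP(A\in\cF)$ and $\Phi_0=\sum_Ah(q_A)$. Let $\xi_Q$ be the
number of $x\in Q$ with $Q-x\in\cF$. If $|Q|=\ell+1$, then
$\xi_Q=(\mathsf Af_\ell)(Q)$. By the choice of $\cF$, the function
$f_\ell-\E f_\ell$ is orthogonal to $\chi_B$ for every extreme $B$.
Therefore
\[
 \sum_Q\Var\xi_Q\le\sum_\ell\E\|\mathsf A(f_\ell-\E f_\ell)\|_2^2
 \le9n\ln n\sum_Aq_A(1-q_A)\le9\Phi_0\,n\ln n.
\]
If $Q\notin\cF$, then $\xi_Q\le1$. Hence
$(1-q_Q)(\E\xi_Q-1)_+^2\le\Var\xi_Q$, and the Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq:bootstrap}
 \Lambda=\sum_Q(1-q_Q)\E\xi_Q\le2^n+3\sqrt{2^n\Phi_0\,n\ln n}.
\end{equation}
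Starting from $\Phi_0\le2^n$, we get $\Lambda=O(\kappa nM_n)$, and then
$\Phi_0=O(\kappa^3M_n)$ by~\eqref{eq:first}. A second application
of~\eqref{eq:bootstrap} gives $\Lambda=O(\kappa^2n^{3/4}M_n)$. Using
\eqref{eq:first} again, we conclude that
$\Phi_0\le M^*+O(\kappa^4n^{-1/4}M_n)\le M_n(1+n^{-1/5})$.
\end{proof}

We also need an estimate for two events. In its statement and proof,
$\|U\|=(\E U^2)^{1/2}$.

\begin{lemma}\label{lem:events}
Let $E$ and $F$ be events, and put $\iota=I(\one_E;\one_F)$. Let
$\tilde e$ be either the constant $\PP(E)$ or the random variable
$\PP(E\mid\one_F)$. Let $\tilde f$ be either $\PP(F)$ or
$\PP(F\mid\one_E)$. Then
\begin{align}
 \E\Bigl(\sqrt{\tilde e\tilde f}-\sqrt{\PP(E\cap F)}\Bigr)^2
   &\le9\iota,\label{eq:joint}\\
 \E\Bigl[\tilde f\bigl(\sqrt{\tilde e}-\sqrt{\PP(E\mid F)}\bigr)^2\Bigr]
   &\le16\iota,\label{eq:conditional}
\end{align}
where a probability conditioned on a null event is taken to be zero.
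\end{lemma}

\begin{proof}
Put $e=\PP(E)$, $f=\PP(F)$ and $r=\PP(E\mid F)$. For probability vectors
$p$ and $p'$, the sum $\sum_i(\sqrt{p_i}-\sqrt{p'_i})^2$ is at most
their Kullback--Leibler divergence. Now $\iota$ is the divergence of
the joint law from the product law. It is also the average divergence of
the conditional law of either indicator from its unconditional law.
Hence each of
\[
 \bigl|\sqrt{ef}-\sqrt{rf}\bigr|,\qquad
 \bigl\|\sqrt{\tilde e}-\sqrt e\bigr\|,\qquad
 \Bigl\|\sqrt{\tilde f}-\sqrt f\Bigr\|
\]
is at most $\sqrt\iota$. All the quantities under the square roots lie
in $[0,1]$. The triangle inequality therefore gives
\[
 \Bigl\|\sqrt{\tilde e\tilde f}-\sqrt{rf}\Bigr\|\le3\sqrt\iota,
 \qquad
 \Bigl\|\sqrt{\tilde e\tilde f}-\sqrt{r\tilde f}\Bigr\|\le4\sqrt\iota.
\]
These are~\eqref{eq:joint} and~\eqref{eq:conditional}.
\end{proof}

From now on, $\cF$ is the random family of Lemma~\ref{lem:spectral}.
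Put $Y_A=\one_{A\in\cF}$, and write $Y_\Pi=(Y_A)_{A\in\Pi}$ for
$\Pi\subseteq2^{[n]}$. We reduce the correlations among these variables
by revealing a random selection of them, a method due to
Montanari~\cite{Montanari2008} and to Raghavendra and
Tan~\cite{RaghavendraTan2012}. For $0\le\tau\le1$, let $\Pi$ contain
each set with probability $\tau$, independently of the other sets and of
$\cF$. Define
\[
 \Phi(\tau)=\sum_A\E_\Pi H(Y_A\mid Y_{\Pi\setminus\{A\}}),\qquad
 \cI(\tau)=\sum_{A\ne B}\E_\Pi I(Y_A;Y_B\mid Y_{\Pi\setminus\{A,B\}}),
\]
where the second sum is over ordered pairs. Then
\begin{equation}\label{eq:area}
 H(\cF)=\int_0^1\Phi(\tau)\,d\tau,\qquad \Phi'(\tau)=-\cI(\tau).
\end{equation}
The first identity is the area theorem of coding theory~\cite{AKB2004}.
To prove it, give each set an independent uniform time in $[0,1]$, apply
the chain rule in increasing order of time, and average. For the second,
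differentiate with respect to the probability of including $B$ in $\Pi$.
Including $B$ lowers the term indexed by $A$ by
$I(Y_A;Y_B\mid Y_{\Pi\setminus\{A,B\}})$.

We shall apply Lemma~\ref{lem:rounding} to the random numbers
\begin{equation}\label{eq:qr}
 q_A=\PP(A\in\cF\mid Y_{\Pi\setminus\{A\}}),\qquad
 r_{A,Q}=\PP(A\in\cF\mid Y_{\Pi\setminus\{A,Q\}},\ Q\notin\cF),
\end{equation}
where the probabilities are computed with $\Pi$ fixed. Observe that
$\E\sum_Ah(q_A)=\Phi(\tau)$. Let $\Lambda^*$ be the expected number of
edges $(A,Q)$ with $A\in\cF$ and $Q\notin\cF$. This number does not
depend on $\tau$.

\begin{lemma}\label{lem:information}
For $0<\tau\le1$, the numbers~\eqref{eq:qr} satisfy
\[
 \tfrac12\Lambda^*-9\cI(\tau)\le\E\Lambda\le2\Lambda^*+18\cI(\tau),
 \qquad \E\Theta\le\frac{25}\tau\,\cI(\tau).
\]
\end{lemma}

\begin{proof}
Fix $A\subsetneq Q$, and condition on $\Pi$ and on
$Y_{\Pi\setminus\{A,Q\}}$. Lemma~\ref{lem:events} applies to the events
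$E=\{A\in\cF\}$ and $F=\{Q\notin\cF\}$, with $\tilde e=q_A$,
$\tilde f=1-q_Q$ and $\PP(E\mid F)=r_{A,Q}$. Which of its alternatives
occur depends on whether $Q$ and $A$ belong to $\Pi$. Combine
\eqref{eq:joint} with the inequality $u\le2v+2(\sqrt u-\sqrt v)^2$, used
in both directions. Averaging and summing over the edges gives the two
bounds on $\E\Lambda$. In the same way, \eqref{eq:conditional} gives
\begin{equation}\label{eq:theta-one}
 \E\sum_Q\sum_{A\subsetneq Q}(1-q_Q)
       \bigl(\sqrt{q_A}-\sqrt{r_{A,Q}}\bigr)^2\le16\cI(\tau).
\end{equation}

Now let $A,B\subsetneq Q$ have union $Q$. For fixed $\Pi$, both
$r_{A,Q}$ and $r_{B,Q}$ are functions of $Y_{\Pi\setminus\{Q\}}$. Hence
\[
 \E[(1-q_Q)r_{A,Q}r_{B,Q}]=\E[\one_{Q\notin\cF}\,r_{A,Q}r_{B,Q}].
\]
Condition on $\Pi$, on $Y_{\Pi\setminus\{A,B,Q\}}$ and on $Q\notin\cF$.
As $\cF$ is union-closed, the events $A\in\cF$ and $B\in\cF$ are now
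disjoint. Apply~\eqref{eq:joint} to them, with $\tilde e=r_{A,Q}$ and
$\tilde f=r_{B,Q}$. After averaging, we obtain
\begin{align*}
 \E[(1-q_Q)r_{A,Q}r_{B,Q}]
 &\le9\,\E_\Pi I(Y_A;Y_B\mid Y_{(\Pi\cup\{Q\})\setminus\{A,B\}})\\
 &\le\frac9\tau\,\E_\Pi I(Y_A;Y_B\mid Y_{\Pi\setminus\{A,B\}}).
\end{align*}
The last step holds because $Q\in\Pi$ with probability $\tau$. As
in~\cite{BaloghWagner2017}, we now use that the pair $\{A,B\}$
determines $Q$. The sum of these terms is thus at most
$9\cI(\tau)/\tau$. Adding~\eqref{eq:theta-one} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from~\eqref{eq:lower} and
Theorem~\ref{thm:fork}.

For the upper bound, note from~\eqref{eq:area} that $\Phi$ is
nonincreasing. Thus
\begin{equation}\label{eq:half}
 H(\cF)\le\frac{\Phi(0)+\Phi(1/2)}2,\qquad
 H(\cF)\le2\int_0^{1/2}\Phi(\tau)\,d\tau.
\end{equation}
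Since $\log\UC(n)\ge M_n$, Lemma~\ref{lem:spectral} and the first of
these inequalities give
\begin{equation}\label{eq:total}
 \int_0^{1/2}\cI(\tau)\,d\tau=\Phi(0)-\Phi(1/2)
 \le2\bigl(\Phi(0)-H(\cF)\bigr)=O(n^{-1/5}M_n).
\end{equation}
Put $\tau_0=\kappa^{-3}$. Apply Lemma~\ref{lem:rounding} to the
numbers~\eqref{eq:qr}, take expectations, and use
Lemma~\ref{lem:information}. From~\eqref{eq:first} for small $\tau$ and
\eqref{eq:second} for the remaining $\tau$, we get
\[
 n(\Phi(\tau)-M^*)\le
 \begin{cases}
  10\kappa^2\Lambda^*+90\kappa^2\cI(\tau),&0<\tau\le\tau_0,\\[2pt]
  -\delta\Lambda^*/2+(400\kappa^6/\delta+9\delta)\cI(\tau),
                                            &\tau_0<\tau\le1/2.
 \end{cases}
\]
Integrating and using~\eqref{eq:total}, we find that
\[
 n\int_0^{1/2}(\Phi(\tau)-M^*)\,d\tau\le
 \left(\frac{10}\kappa-\frac\delta2\Bigl(\frac12-\tau_0\Bigr)\right)
 \Lambda^*+O_\varepsilon(\kappa^6n^{-1/5}M_n).
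\]
For large $n$ the coefficient of $\Lambda^*$ is negative, and the last
term is $o(M_n)$. The second inequality in~\eqref{eq:half} now gives
$H(\cF)\le M^*+o(M_n/n)$. By Lemma~\ref{lem:spectral},
\[
 \limsup_{n\to\infty}n\left(\frac{\log\UC(n)}{M_n}-1\right)
 \le2+2\varepsilon.
\]
As $\varepsilon>0$ was arbitrary, the upper bound follows.
\end{proof}

\end{document}
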